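\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{\mathrm{top}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{The Bautin ideal and the bifurcation functions\\ of a Hamiltonian with a nodal level curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, in every degree $d$, the Bautin ideal of the period annuli of a Hamiltonian with one nodal level curve and otherwise simple critical values. All perturbations of degree $d$ are allowed. If the nodal curve has $r$ components, all defined over the reals, then the center set has one branch for each partition of these components. The Bautin ideal is radical, with explicit generators of degrees one, two and three. We determine the span of the bifurcation functions of all orders, and deduce a bound for the cyclicity which is polynomial in $d$. The fibre of the exceptional divisor of the Bautin ideal is a projective space if and only if $r\le3$. This answers a question of Fran\c coise, Gavrilov and Xiao in the negative, in every degree $d\ge3$.
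\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Bautin ideal of a period annulus}

Fix $d\ge2$. We identify plane vector fields of degree at most $d$ with polynomial one-forms of degree at most $d$, and denote by $\Omega_d$ the complex vector space of these forms. Let $H$ be a real polynomial of degree $d+1$, and let $\Pi$ be an open period annulus of $dH=0$, filled by ovals $\gamma(h)\subset\{H=h\}$. We use $h$ as a coordinate on a cross-section.

For $\omega\in\Omega_d$ close to $dH$, the holonomy of $\omega=0$ along the ovals has the form $h\mapsto h+F(h,\omega)$. The Taylor coefficients of $F$ in $h$ generate the \emph{Bautin ideal} $\mathcal B$ in the ring of holomorphic germs at $dH\in\Omega_d$. Its zero set is the \emph{center set}. Along an analytic arc $\omega_\varepsilon$ with $\omega_0=dH$, not contained in the center set,
\[
F(h,\omega_\varepsilon)=\varepsilon^kM(h)+O(\varepsilon^{k+1}),\qquad M\not\equiv0 .
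\]
The function $M$ is the \emph{bifurcation function} of the arc. The zeros of these functions control the \emph{cyclicity} of $\Pi$, that is, the largest number of limit cycles born from a compact part of $\Pi$.

Fran\c coise, Gavrilov and Xiao \cite{FGX} identified the bifurcation functions, up to scalars, with the points of a projective variety $E$: the fibre over $dH$ of the blow-up of $\mathcal B$. For quadratic centers in Kapteyn's normal form they found that this fibre is always a projective space. They asked whether the same holds in any degree \cite[Section 5]{FGX}. The difficulty lies at the singular points of the center set, where perturbations of first order do not determine $\mathcal B$.

\subsection{Hamiltonians with a nodal level curve}

Write $P^{\tp}$ for the homogeneous part of highest degree of $P$. We assume throughout:
\begin{itemize}
\item[(H1)] $H^{\tp}$ has no multiple factor, and all complex critical points of $H$ are non-degenerate;
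\item[(H2)] each level $H=c\ne0$ contains at most one critical point;
\item[(H3)] $H=P_1\cdots P_r$, where the $P_i$ are real and irreducible over $\C$.
\end{itemize}
There is no restriction on $r\ge1$, on the number of nodes of $\{H=0\}$, or on the choice of $\Pi$. Put
\[
\delta=\sum_{i<j}\deg P_i\deg P_j ,\qquad
\theta_\lambda=\sum_{i=1}^r\lambda_i\frac{dP_i}{P_i}\quad(\lambda\in\C^r),
\]
\[
N_1=\frac{d(d+1)}2-r+1,\qquad N_2=\delta-r+1,\qquad N_3=(r-1)(r-2),
\]
and $N=N_1+N_2+N_3$. We work near an oval $\gamma(h_0)$ with $h_0\neq0$. By (H3), each $P_i$ has constant sign on it. Hence $\theta_\lambda$ has a single-valued primitive $L_\lambda$ nearby.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}.
\begin{itemize}
\item[(i)] In suitable holomorphic coordinates at $dH$, the ideal $\mathcal B$ is generated by $N_1$ coordinate functions and by the $N_2$ quadrics and $N_3$ cubics listed in \eqref{gens}.
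\item[(ii)] $\mathcal B$ is radical. The center set has one smooth irreducible component for each partition of $\{1,\dots,r\}$, and consists of logarithmic forms.
\item[(iii)] The bifurcation functions of all orders span a space $V$ of dimension exactly $N$. It is spanned by the functions
\begin{equation}\label{four}
\oint_{\gamma(h)}\zeta,\qquad \oint_{\gamma(h)}G\theta_\lambda,\qquad
\oint_{\gamma(h)}L_\lambda\theta_a,\qquad \frac1h\oint_{\gamma(h)}K\,dG .
\end{equation}
Here $\zeta\in\Omega_d$, the polynomials $G,K$ have degree at most $d-1$, the $\lambda_i$ are distinct, and $\lambda_1=a_1=0$. In the last integral $K\equiv\lambda_iG+a_i \pmod{P_i}$ for all $i$.
\end{itemize}
\end{theorem}

\subsection{The exceptional divisor and the cyclicity}

\begin{theorem}\label{linear}
Under \textup{(H1)--(H3)}, the variety $E\subset\PP^{N-1}$ is a linear subspace if and only if $r\le3$. If $r\ge4$, then neither the complex nor the real bifurcation functions form, together with $0$, a vector space. Such Hamiltonians exist for every $d\ge3$.
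\end{theorem}

\begin{corollary}\label{cyc}
Under \textup{(H1)--(H3)}, the cyclicity of $\Pi$ in the family of all real vector fields of degree $d$ is at most $Cd^{12}$, where $C$ is an absolute constant.
\end{corollary}

The corollary uses the recent bound of Dong, Liu and Sun \cite{DLS} for Abelian integrals. The two theorems do not depend on that preprint.

\subsection{Earlier work}

For generic $H$, where $r=1$, Theorem \ref{main} goes back to Ilyashenko \cite{Ily}; see also \cite{F}. For $d=2$ it follows from the work of \.Zo\l\k adek \cite{Z} and Iliev \cite{I1,I2}. The case $d=2$, $r=3$ is the Hamiltonian triangle, the main example of \cite{FGX}.

Movasati \cite{M} proved that logarithmic forms give irreducible components of the center set. He did so by deforming a product of lines, and the idea of using the monodromy at such a point is his. Gavrilov and Movasati \cite{GM} studied smooth points of the logarithmic component defined by lines. For a product of lines, Uribe \cite{U} showed that bifurcation functions are iterated integrals of length at most two. What is added here is the ideal itself at the points where the components meet, and the exact space of functions for perturbations of degree $d$.

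It was known that bifurcation functions need not form a vector space for an arbitrary analytic family \cite{G2}, or for a pair of annuli considered together \cite{FG}. The question of \cite{FGX} concerns one annulus and the full polynomial family. Finite cyclicity of Hamiltonian annuli was proved in \cite{GN}, and a uniform bound for all limit cycles has been announced in \cite{O}. Neither bound is explicit. The explicit bounds of \cite{BNY,DLS} concern the first order.

\subsection{Plan of the paper}

Section \ref{sec2} computes the ideal of a union of linear spaces attached to a graph. Section \ref{sec3} gives coordinates in which the logarithmic centers near $dH$ form this union. This bounds $\mathcal B$ from above. Section \ref{sec4} shows that the functions \eqref{four} span a space of dimension at least $N$. In Section \ref{sec5} we obtain them from explicit perturbations and prove the main results.

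\section{The ideal attached to the dual graph}\label{sec2}

Let $\Gamma$ be the graph with vertices $1,\dots,r$ and one edge $e$ from $i$ to $j$ for each point of $\{P_i=P_j=0\}$, $i<j$. We denote this point by $e$ as well. By (H1) and B\'ezout's theorem, $\Gamma$ has $\delta$ edges, and any two vertices are adjacent. Thus $\dim H_1(\Gamma,\C)=N_2$.

Choose an edge $e_{ij}$ for each $i<j$. A basis of $H_1(\Gamma,\C)$ is formed by the triangles
\[
z_{jk}=e_{1j}+e_{jk}-e_{1k},\qquad 2\le j<k\le r,
\]
and the digons $e-e_{ij}$, where $e\ne e_{ij}$ goes from $i$ to $j$.

Let $r\geq 2$; for $r=1$ there are no variables and nothing to prove. Let $R$ be the polynomial ring in variables $\lambda_i$, one for each vertex, and $\mu_e$, one for each edge, with the normalization $\lambda_1=\mu_{e_{12}}=0$. Write $\mu_{ij}=\mu_{e_{ij}}$, and $\lambda_e=\lambda_j-\lambda_i$ if $e$ goes from $i$ to $j$.

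For a partition $\pi$ of the vertices, let $Z_\pi$ be the linear space on which $\lambda$ is constant on each block, and all $\mu_e$ with $e$ joining different blocks are equal. Then
\[
Z:=\bigcup_\pi Z_\pi=\{(\lambda,\mu):\ \text{there is } c\in\C \text{ with } \lambda_e(\mu_e-c)=0\text{ for all }e\}.
\]
Let $\mathfrak b\subset R$ be generated by the following $N_2$ quadrics and $N_3$ cubics:
\begin{equation}\label{gens}
\begin{aligned}
&\lambda_e(\mu_e-\mu_{ij}) &&\text{for each digon } e-e_{ij},\\
q_{jk}&=\lambda_j\mu_{1j}+(\lambda_k-\lambda_j)\mu_{jk}-\lambda_k\mu_{1k},\\
q'_{jk}&=\lambda_j\mu_{1j}^2+(\lambda_k-\lambda_j)\mu_{jk}^2-\lambda_k\mu_{1k}^2,\\
w_{jk}&=\lambda_j\lambda_k(\mu_{1j}-\mu_{1k}) &&\text{for } 2\le j<k\le r .
\end{aligned}
\end{equation}

\begin{proposition}\label{ideal}
$\mathfrak b$ is the ideal of all polynomials vanishing on $Z$.
\end{proposition}

\begin{proof}
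On $Z$ we have $\lambda_e\mu_e^k=c^k\lambda_e$, so the polynomials \eqref{gens} vanish there.

For the converse, consider the ideal $\mathfrak i=(\lambda_e\nu_e)_e$ of $R[c]$, where $\nu_e=\mu_e-c$. The $\nu_e$ and $\lambda_2,\dots,\lambda_r$ are independent variables. We claim that $\mathfrak i$ is radical. Let $\sum_\alpha f_\alpha(\lambda)\nu^\alpha$ vanish on its zero set, and let $S$ be the support of one multi-index $\alpha$. Restrict to the subspace where $\lambda_e=0$ for $e\in S$ and $\nu_e=0$ for $e\notin S$. This gives $f_\alpha\in(\lambda_e:e\in S)$, and hence $f_\alpha\nu^\alpha\in\mathfrak i$.

Put $\mathfrak a=(\lambda_2,\dots,\lambda_r)\subset R$. A polynomial vanishing on $Z$ lies in $\mathfrak i$, and it lies in $\mathfrak a$ because $\{\lambda=0\}\subset Z$. It remains to show that $\mathfrak a\cap\mathfrak i\subset\mathfrak b$. We do this by letting $c$ act on $\mathfrak a/\mathfrak b$.

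Define an $R$-linear map $T:\mathfrak a\to\mathfrak a/\mathfrak b$ by $T\lambda_j=\mu_{1j}\lambda_j$. It is well defined, because the relations between the $\lambda_j$ are generated by the Koszul relations, and these are sent to $\pm w_{jk}$. The quadrics in \eqref{gens} give
\begin{equation}\label{T}
T\lambda_e=\mu_e\lambda_e\quad\text{for every edge } e .
\end{equation}
For a cycle $z=\sum z_ee$ put $p_k(z)=\sum z_e\lambda_e\mu_e^k$. All these polynomials lie in $\mathfrak b$. Indeed, for a digon $p_k$ is a multiple of $p_1$. For a triangle, $p_0=0$, while $p_1$ and $p_2$ are among the generators, and the sequence $p_k$ satisfies a linear recurrence of order three over $R$.

Now $Tp_k(z)=p_{k+1}(z)$ by \eqref{T}, and $Tw_{jk}=\mu_{1j}w_{jk}$. So $T$ vanishes on $\mathfrak b$, and $\mathfrak a/\mathfrak b$ becomes an $R[c]$-module on which $c$ acts by $T$. The projection $\mathfrak a\to\mathfrak a/\mathfrak b$ extends to an $R[c]$-linear map on $\mathfrak aR[c]=\mathfrak a\otimes_RR[c]$. By \eqref{T} this map vanishes on $\mathfrak i$. Hence $\mathfrak a\cap\mathfrak i\subset\mathfrak b$.
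\end{proof}

\section{Logarithmic centers near the Hamiltonian}\label{sec3}

\subsection{Deformations of the nodal curve}

Let $P$ be a polynomial of degree $d+1$ close to $H$. For an edge $e$, let $\nu_e(P)$ be the value of $P$ at its critical point near $e$. For $b\subset\{1,\dots,r\}$ put $H_b=\prod_{i\in b}P_i$. The following facts are classical.

\begin{proposition}\label{curves}
\begin{itemize}
\item[(i)] Polynomials of degree at most $d-1$ take arbitrary values at the $\delta$ points $e$. In particular the differentials of the $\nu_e$ at $H$ are independent.
\item[(ii)] Let $g_1,\dots,g_r$ have degree at most $d-1$, with $g_i=g_j$ on $\{P_i=P_j=0\}$. Then there is $K$ of degree at most $d-1$ with $K\equiv g_i\pmod{P_i}$ for all $i$.
\item[(iii)] Suppose that $\nu_e(P)=0$ for all edges joining different blocks of $\pi$. Then $P=\prod_{b\in\pi}Q_b$, where $Q_b$ is close to $H_b$ and has the same degree.
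\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $e=(x_e,y_e)$ join $i$ to $j$. Write $(P_i,P_j)^t=A\,(x-x_e,y-y_e)^t$, where the rows of the polynomial matrix $A$ have degrees $\deg P_i-1$ and $\deg P_j-1$. Then $\det A\cdot H/(P_iP_j)$ has degree at most $d-1$. It vanishes at all the points other than $e$, and not at $e$. Finally, $d\nu_e(G)=G(e)$.

(ii) The $g_i$ glue to a section of $\mathcal O(d-1)$ on the projective closure of $\{H=0\}$. It extends to $\PP^2$, since line bundles on $\PP^2$ have no first cohomology.

(iii) Near $(H_b)$, the differential of the map $(Q_b)\mapsto\prod Q_b$ has kernel $\{(c_bQ_b):\sum c_b=0\}$, because the factors are coprime. Counting dimensions, we find that its image is a smooth germ of codimension $\sum_{b<b'}\deg H_b\deg H_{b'}$. This germ lies in the set where the given $\nu_e$ vanish. By (i), that set is smooth of the same codimension, so the two coincide.
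\end{proof}

The forms $H\,dP_i/P_i$ can be continued to all nearby polynomials, including the irreducible ones.

\begin{proposition}\label{eta}
There are holomorphic maps $P\mapsto\eta_i(P)\in\Omega_d$, $1\le i\le r$, defined near $H$, with the following property. If $P=QQ'$, where $Q$ is close to $H_b$ and has the same degree, then
\[
\sum_{i\in b}\eta_i(P)=P\,\frac{dQ}Q .
\]
In particular $\eta_i(H)=H\,dP_i/P_i$.
\end{proposition}

\begin{proof}
Consider the linear operator $D_P\eta=P\,d\eta-dP\wedge\eta$ on $\Omega_d$. Its kernel consists of the $\eta$ for which $\eta/P$ is closed. If $\eta/H$ is closed, then $\eta/H=\theta_\lambda+dK$ for some $\lambda$ and some polynomial $K$. Comparing degrees gives $dK=0$. Thus $\ker D_H=\{H\theta_\lambda\}$ has dimension $r$.

Let $\mathrm{pr}$ be a linear projection onto the image of $D_H$. For $P$ near $H$ the map $\mathrm{pr}\circ D_P$ is surjective. Its kernel $\mathcal L_P$ is therefore a holomorphic family of $r$-dimensional spaces, and $\ker D_P\subset\mathcal L_P$.

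For each $i$ choose a zero $u_i(P)\in\C^2\setminus0$ of $P^{\tp}$, holomorphic in $P$, with $P_i^{\tp}(u_i(H))=0$. Choose a vector $\xi$ with $dH^{\tp}|_{u_i(H)}(\xi)\ne0$ for all $i$. Define
\[
\rho_i(\eta)=\frac{\eta^{(d)}|_{u_i(P)}(\xi)}{dP^{\tp}|_{u_i(P)}(\xi)},
\]
where $\eta^{(d)}$ is the part of degree $d$. For a factorization as in the statement, $\rho_i(Q'dQ)$ equals $1$ if $i\in b$ and $0$ otherwise. So $\rho_1,\dots,\rho_r$ form a basis of the dual of $\mathcal L_P$ when $P=H$, and hence for all nearby $P$. Let $\eta_i(P)$ be the dual basis. The assertion follows, since $Q'dQ\in\mathcal L_P$.
\end{proof}

\subsection{Adapted coordinates}

Near a point $e$ joining $i$ to $j$, choose coordinates with $H=uv$, where $u=0$ is the branch of $P_i$ and $v=0$ is that of $P_j$. Then
\begin{equation}\label{local}
\theta_\lambda=\lambda_i\frac{du}u+\lambda_j\frac{dv}v+\text{a holomorphic form}.
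\end{equation}
So $d(H\theta_\lambda)=\lambda_e\,du\wedge dv$ at $e$. Hence $\eta_2(H),\dots,\eta_r(H)$ are independent modulo exact forms. Let $\mathcal Z\subset\Omega_d$ be a complement to the space spanned by them and by the exact forms. It has dimension $N_1$.

By the inverse function theorem, each $\omega$ near $dH$ can be written uniquely as
\begin{equation}\label{coord}
\omega=dP+\sum_{j=2}^r\lambda_j\,\eta_j\bigl(P-\nu_{e_{1j}}(P)\bigr)+\zeta ,
\end{equation}
with $\lambda_j$ and $\zeta\in\mathcal Z$ small, and with $P$ near $H$ and taken modulo constants. The critical value is subtracted so that the formula does not depend on the constant term of $P$. Put $\mu_e=\nu_e(P)-\nu_{e_{12}}(P)$. By Proposition \ref{curves}(i), the functions $\zeta$, $\lambda_j$ and $\mu_e$ ($e\ne e_{12}$) are part of a coordinate system centered at $dH$.

Let $v_1,\dots,v_N$ be the $N_1$ linear coordinates of $\zeta$, followed by the quadrics and then the cubics of \eqref{gens}.

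\begin{proposition}\label{upper}
The set $Y=\{\zeta=0,\ (\lambda,\mu)\in Z\}$ consists of logarithmic forms and lies in the center set. Near $(h_0,dH)$ there are holomorphic functions $\Phi_\alpha$ such that
\begin{equation}\label{division}
F(h,\omega)=\sum_{\alpha=1}^Nv_\alpha(\omega)\Phi_\alpha(h,\omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta=0$ and $(\lambda,\mu)\in Z_\pi$. If $\pi$ has one block, then $\omega=dP$. Otherwise choose the constant term of $P$ so that $\nu_e(P)=0$ on the edges joining different blocks. Then $P=\prod Q_b$ by Proposition \ref{curves}(iii). If $\lambda_j\ne0$, the vertices $1$ and $j$ lie in different blocks, so $\nu_{e_{1j}}(P)=0$. Proposition \ref{eta} now gives
\[
\omega=P\sum_{b\in\pi}(1+\lambda_b)\frac{dQ_b}{Q_b},
\]
where $\lambda_b$ is the value of $\lambda$ on $b$. The first integral $\prod Q_b^{1+\lambda_b}$ is single-valued near $\gamma(h_0)$ and is a coordinate on the cross-section. Hence $F=0$ on $Y$.

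In our coordinates $Y$ is a cone. So each homogeneous part of the Taylor series of $F$ vanishes on $Y$, and lies in $(v_1,\dots,v_N)$ by Proposition \ref{ideal}. This gives \eqref{division} with formal $\Phi_\alpha$. Convergent ones exist by faithful flatness of the completion.
\end{proof}

\section{Monodromy and periods}\label{sec4}

For a polynomial two-form $\Xi$, let $\Xi/dH$ be its Gelfand--Leray form on the level curves. Homology has complex coefficients. We use Picard--Lefschetz theory as in \cite{AGV}.

\subsection{Integrals near a critical level}

Let $h$ tend to a critical value $c$ along a ray, and let $\sigma(h)$ be a continuous family of cycles in $\{H=h\}$. It can be represented by paths of bounded length converging to a cycle of the singular level. Near each node $p$ of that level write $H-c=uv$. Let $z_p(\sigma)$ be the net number of passages from the branch $u=0$ to the branch $v=0$.

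Along one passage, $\int du/u=-\log(h-c)+O(1)$. If $\varphi(p)=0$, then $\varphi\,du/u$ has a bounded integral, because $v\,du/u=-dv$ on the level curves. Since $du\wedge dv/dH=-du/u$, we obtain
\begin{equation}\label{asym}
\oint_\sigma\frac{\Xi}{dH}=\log(h-c)\sum_pz_p(\sigma)\,\Xi_p+O(1),
\qquad\text{where } \Xi=\Xi_p\,du\wedge dv\text{ at }p .
\end{equation}

Every closed path in the singular level is the limit of such a family. In particular, if an irreducible component crosses itself at $p$, some $\sigma$ has $z_p=1$ and passes through no other node. For $c=0$, the map
\[
\sigma\mapsto z(\sigma)=\sum_ez_e(\sigma)\,e
\]
is onto $H_1(\Gamma)$. It vanishes on small loops around the points at infinity.

The form $\Xi_{\lambda,a}=H\,\theta_\lambda\wedge\theta_a$ is polynomial, of degree at most $d-1$. It vanishes where a component of $\{H=0\}$ crosses itself. By \eqref{local},
\begin{equation}\label{xi}
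(\Xi_{\lambda,a})_e=\lambda_ia_j-\lambda_ja_i\qquad\text{if $e$ goes from $i$ to $j$}.
\end{equation}

\subsection{The orbit of the oval}

Let $W$ be the span of the monodromy orbit of $\gamma$ in the homology of a regular affine level curve.

\begin{proposition}\label{orbit}
The space $W$ and the loops around the points at infinity span this homology.
\end{proposition}

\begin{proof}
Let $\mathsf H$ be the homology of the compactified level curve, with its non-degenerate intersection form. Let $\overline W$ be the image of $W$. We must show that $\overline W=\mathsf H$.

As $d\ge2$, the form $dx\wedge dy/dH$ is holomorphic at infinity. Its periods define a linear form $\psi$ on $\mathsf H$, depending on $h$. Up to sign $\psi(\gamma)$ is the period of the Hamiltonian flow, so $\overline W\ne0$. Also, $\psi$ does not vanish identically on a vanishing cycle, since it has a non-zero limit at the critical value.

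\emph{Step 1.} Let $U\subset\mathsf H$ be spanned by the cycles vanishing, along all possible paths, at the non-zero critical values. The loops around these values act trivially on $U^\perp$. So on $U^\perp$ the monodromy around $0$ coincides with that along a large circle. The former is unipotent. The latter is induced by $(x,y)\mapsto e^{2\pi i/(d+1)}(x,y)$ on the compactification of $\{H^{\tp}=1\}$. It has finite order, and it has no non-zero fixed vector because the quotient curve is $\PP^1$. Hence $U^\perp=0$ and $U=\mathsf H$.

By (H2) and the Picard--Lefschetz formula, each of the cycles spanning $U$ lies in $\overline W$ or is orthogonal to it. Therefore $\mathsf H=\overline W\oplus\overline W^\perp$, and both summands are spanned by vanishing cycles. The projection $\varpi$ onto $\overline W$ commutes with the monodromy.

\emph{Step 2.} We show that $\psi\circ\varpi$ is a constant multiple of $\psi$, by the determinant argument of \cite{G1}. Let $\varphi_0=1,\varphi_1,\dots,\varphi_{d^2-1}$ be a homogeneous basis of $\C[x,y]/(H_x^{\tp},H_y^{\tp})$. Let $\psi_k$ be the period functional of $\varphi_k\,dx\wedge dy/dH$ on the affine homology. It grows at most logarithmically at the critical values. After rescaling the level curves we see that at infinity it is $O(|h|^{\kappa_k})$, where
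\[
\kappa_k=\frac{\deg\varphi_k+2}{d+1}-1,\qquad \sum_k\kappa_k=0 .
\]
The determinant of the period matrix is single-valued, hence entire. At infinity it tends to the corresponding determinant for $\{H^{\tp}=1\}$. That determinant is non-zero, because these forms give a basis of the cohomology of the Milnor fibre of $H^{\tp}$ \cite{AGV}. So the determinant is a non-zero constant.

Pull $\psi\circ\varpi$ back to the affine homology and write it as $\sum_kc_k(h)\psi_k$. The $c_k$ are single-valued. By Cramer's rule they are entire and $O(|h|^{\kappa_0-\kappa_k})$ at infinity. Thus $c_0$ is constant and $c_k=0$ for $k>0$.

Evaluating on a vanishing cycle in $\overline W$ gives $c_0=1$. A vanishing cycle in $\overline W^\perp$ would give $c_0=0$. Hence $\overline W^\perp=0$.
\end{proof}

\subsection{Linear independence}

\begin{proposition}\label{indep}
The functions of the first type in \eqref{four} span a space of dimension at least $N_1$. Those of the first two types span a space of dimension at least $N_1+N_2$. All four types together span a space of dimension at least $N$. This remains true if all the data in \eqref{four} are required to be real.
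\end{proposition}

\begin{proof}
\emph{The first type.} Let $\zeta\in\mathcal Z$ and $\oint_\gamma\zeta\equiv0$. The periods of $d\zeta/dH$ vanish on $W$. Since $d\zeta$ has degree at most $d-1$, this form has at most simple poles at infinity, with residues independent of $h$. By Proposition \ref{orbit}, all its periods are constant. So \eqref{asym} gives $\sum_pz_p(\sigma)(d\zeta)_p=0$ for every $\sigma$ at every critical level.

A non-zero critical level has one node. It is irreducible, since a reducible level has at least $d\ge2$ nodes. It follows that $d\zeta$ vanishes at all critical points other than the edges of $\Gamma$. On the edges, $(d\zeta)_e$ is orthogonal to $H_1(\Gamma)$, so $(d\zeta)_e=\lambda_e$ for some $\lambda$. Hence $d(\zeta-H\theta_\lambda)$ vanishes at all $d^2$ critical points. Its degree is less than $d$, so it is zero by Max Noether's theorem applied to $H_x,H_y$. By the choice of $\mathcal Z$ we get $\zeta=0$.

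\emph{The other types.} We may assume $r\ge2$. Continue the functions \eqref{four} along a path to the level $h=0$. Then $\gamma$ becomes a cycle $\sigma$. By Proposition \ref{orbit}, the classes $z=z(\sigma)$ obtained from all paths span $H_1(\Gamma)$. We claim that
\begin{align}
\oint\zeta&=O(1),\notag\\
\oint G\theta_\lambda&=\log h\sum_ez_e\lambda_eG(e)+O(1),\label{a2}\\
\oint L_\lambda\theta_a&=\frac12\log^2h\sum_ez_e(\Xi_{\lambda,a})_e+O(|\log h|),\label{a3}\\
\frac1h\oint K\,dG&=\frac1h\Bigl(\sum_ez_e\frac{a_e^2}{2\lambda_e}+o(1)\Bigr),\label{a4}
\end{align}
where $a_e=a_j-a_i$.

For \eqref{a2}, note that on level curves $\theta_\lambda=\theta_\lambda-\lambda_i\,dH/H$. The latter form is holomorphic along $\{P_i=0\}$, away from the other components. At the points $e$ use \eqref{local}.

For \eqref{a3}, the derivative of the left side is $h^{-1}\oint\Xi_{\lambda,a}/dH$, to which \eqref{asym} applies.

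For \eqref{a4}, we have $K\,dG=d(\lambda_iG^2/2+a_iG)$ on $\{P_i=0\}$. So a passage through $e$ contributes $-\lambda_eG(e)^2/2-a_eG(e)$ to the integral over the limit cycle. The congruences for $K$ force $G(e)=-a_e/\lambda_e$.

We now regard the leading coefficients as linear forms in $z$.
\begin{itemize}
\item In \eqref{a2} every linear form on $H_1(\Gamma)$ occurs, by Proposition \ref{curves}(i).
\item In \eqref{a3} the sum equals $\lambda_ja_k-\lambda_ka_j$ on the triangle $z_{jk}$, by \eqref{xi}. These $N_3/2$ functions of $(\lambda,a)$ are linearly independent. So $N_3/2$ independent linear forms occur.
\item In \eqref{a4} every $a$ and every $\lambda$ with distinct entries can occur. Indeed, choose $G$ with $G(e)=-a_e/\lambda_e$ and then $K$, by Proposition \ref{curves}(i),(ii). On $z_{jk}$ the sum is half of
\[
\frac{a_j^2}{\lambda_j}+\frac{(a_k-a_j)^2}{\lambda_k-\lambda_j}-\frac{a_k^2}{\lambda_k}.
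\]
These functions are linearly independent, since only the one with index $jk$ contains $a_ja_k$. Again $N_3/2$ independent linear forms occur.
\end{itemize}
Choose $N_2$, $N_3/2$ and $N_3/2$ functions of the last three types, with independent leading forms within each type. Add $N_1$ independent functions of the first type. A linear relation between them persists along every path. The terms $1/h$, $\log^2h$ and $\log h$, taken in this order, show that it is trivial.

Finally, the first two types are linear in $\zeta$ and $G$, and real $(\lambda,a)$ are Zariski dense. For real $(\lambda,a)$ we may replace $G$ and $K$ by their real parts. So real data suffice.
\end{proof}

\section{The Bautin ideal and its blow-up}\label{sec5}

\subsection{Perturbations of orders two and three}

Let $\lambda_1=0$ and $\deg G\le d-1$. For $\zeta\in\Omega_d$ consider
\[
\omega_{s,t}=dH+s\,dG+tH\theta_\lambda+st\,\zeta .
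\]
Both axes $s=0$ and $t=0$ lie in $Y$. Hence
\begin{equation}\label{st}
F(h,\omega_{s,t})=st\,\bigl(F_{11}(h)+sF_{21}(h)+tF_{12}(h)+\cdots\bigr).
\end{equation}

\begin{proposition}\label{arcs}
If $\zeta=0$, then $F_{11}=\oint_\gamma G\theta_\lambda$. Suppose instead that $K\equiv\lambda_iG+a_i\pmod{P_i}$ for all $i$, with $\deg K\le d-1$, and take the polynomial form
\[
\zeta=\sum_i(\lambda_iG+a_i-K)\frac{dP_i}{P_i}=G\theta_\lambda+\theta_a-K\frac{dH}H .
\]
Then
\[
F_{11}=0,\qquad F_{21}=-\frac1h\oint_\gamma K\,dG,\qquad
F_{12}=-\oint_\gamma(L_\lambda\theta_a+K\theta_\lambda).
\]
\end{proposition}

\begin{proof}
We apply the Poincar\'e--Pontryagin formula along each axis.

For $t=0$ the first integral is $H+sG$. Integrating over its closed leaves, we have
\[
\partial_tF|_{t=0}=-(1+O(s))\oint(H\theta_\lambda+s\zeta).
\]
On these leaves $\oint H\theta_\lambda=-s\oint G\theta_\lambda$, which settles the case $\zeta=0$. In the second case $\oint\theta_a=0$ and $dH=-s\,dG$. So the integral equals $s^2\oint K\,dG/H$. This gives $F_{11}$ and $F_{21}$.

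For $s=0$ the first integral is $He^{tL_\lambda}$, with integrating factor $e^{tL_\lambda}$. On its closed leaves $dH/H=-t\theta_\lambda$. Hence in the second case
\begin{align*}
\partial_sF|_{s=0}&=-(1+O(t))\oint e^{tL_\lambda}(dG+t\zeta)\\
&=-(1+O(t))\oint\Bigl(d(e^{tL_\lambda}G)+e^{tL_\lambda}(t\theta_a+t^2K\theta_\lambda)\Bigr).
\end{align*}
The coefficient of $t^2$ is $F_{12}$.
\end{proof}

When non-zero, $F_{11}$ is the bifurcation function of the arc $(s,t)=(\varepsilon,\varepsilon)$. In the second case, $F_{21}$ and $F_{12}$ are those of $(\varepsilon,\varepsilon^2)$ and $(\varepsilon^2,\varepsilon)$. The first type in \eqref{four} comes from the arcs $dH-\varepsilon\zeta$. So all the functions \eqref{four} lie in $V$.

\subsection{Proof of Theorem \ref{main}}

Put $\phi_\alpha(h)=\Phi_\alpha(h,dH)$. We show in two steps that $\phi_1,\dots,\phi_N$ are linearly independent.

By \eqref{division}, the functions $\oint_\gamma\zeta$ are combinations of $\phi_1,\dots,\phi_{N_1}$. The vector $v=(v_\alpha)$ vanishes on $Y$, so
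\[
v(\omega_{s,t})=st\,(v^{11}+sv^{21}+tv^{12}+\cdots),\qquad F_{11}=\sum_\alpha v^{11}_\alpha\phi_\alpha .
\]
For a cubic generator $v^{11}_\alpha=0$. So the functions of the first two types in \eqref{four} lie in the span of $\phi_1,\dots,\phi_{N_1+N_2}$. By Proposition \ref{indep}, these $\phi_\alpha$ are independent.

Now take the second family of Proposition \ref{arcs}. Since $F_{11}=0$, the independence just proved gives $v^{11}=0$. Therefore
\[
F_{21}=\sum_\alpha v^{21}_\alpha\phi_\alpha,\qquad F_{12}=\sum_\alpha v^{12}_\alpha\phi_\alpha .
\]
Thus all four types lie in the span of $\phi_1,\dots,\phi_N$. By Proposition \ref{indep}, the $\phi_\alpha$ are independent, and their span is exactly that of the functions \eqref{four}.

Choose $N$ Taylor coefficients in $h$ on which the $\phi_\alpha$ give an invertible matrix. By \eqref{division}, the corresponding coefficients of $F$ generate $(v_1,\dots,v_N)$. So $\mathcal B=(v_1,\dots,v_N)$, which is (i).

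As in the proof of Proposition \ref{upper}, this is the ideal of all germs vanishing on $Y$. Hence it is radical. Suppose $Z_\pi\subset Z_{\pi'}$. The conditions on $\lambda$ show that $\pi'$ refines $\pi$. A strict refinement has more edges between different blocks, and at least two such edges, so it imposes a new condition on $\mu$. Thus $\pi=\pi'$, which proves (ii).

Finally, along an arc not contained in $Y$, write $v(\omega_\varepsilon)=\varepsilon^k(p+O(\varepsilon))$ with $p\ne0$. The bifurcation function is
\begin{equation}\label{M}
M=\sum_\alpha p_\alpha\phi_\alpha ,
\end{equation}
because this sum is not zero. Hence $V$ is the span of the $\phi_\alpha$, which proves (iii). \qed

\subsection{Proof of Theorem \ref{linear}}

The variety $E\subset\PP^{N-1}$ is the set of the points $[p]$ in \eqref{M}; see \cite[Section 2.2]{FGX}. By Theorem \ref{main}(iii) it spans $\PP^{N-1}$. So it is linear exactly when it equals $\PP^{N-1}$.

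Let $r\ge4$. The generators involve only
\[
m=N_1+(r-1)+(\delta-1)
\]
variables. Thus $E$ is a fibre of a blow-up of $\C^m$, and $\dim E\le m-1$. Since
\[
N-m=(r-1)(r-4)+1>0,
\]
$E$ is not linear. The real bifurcation functions also span $V$ over $\C$, by Propositions \ref{indep} and \ref{arcs}. If they formed a real vector space together with $0$, they would be Zariski dense in $V$. This is impossible, since they lie in the cone over $E$.

For $r=1$ the generators are coordinates, so $E=\PP^{N-1}$. For $r=2$ they are $\zeta$ and the products $\lambda_2\mu_e$. We obtain any $p$ with $\lambda_2=\varepsilon$, $\mu=O(\varepsilon)$ and $\zeta=O(\varepsilon^2)$. For $r=3$ take
\[
\lambda_2=A\varepsilon,\quad\lambda_3=2A\varepsilon,\quad\mu_{13}=B\varepsilon,\quad\mu_{23}=2B\varepsilon+D\varepsilon^2 .
\]
Then
\[
(q_{23},q'_{23},w_{23})=\varepsilon^3(AD,\,2AB^2,\,-2A^2B)+O(\varepsilon^4).
\]
These leading vectors are dense in $\C^3$. Each remaining generator has a variable of its own, and for $A\ne0$ it can be made any multiple of $\varepsilon^3$. So $E$ is dense, and being closed it equals $\PP^{N-1}$.

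The existence statement is Example \ref{lines} below. \qed

\subsection{Examples}

\begin{example}\label{lines}
Let $H=\ell_1\cdots\ell_{d+1}$ be a product of real affine functions, whose zero lines are pairwise non-parallel and have no triple point. There are $d(d+1)/2$ nodes and $d(d-1)/2$ bounded regions, each containing an extremum. This accounts for all $d^2$ critical points. So (H1) and (H3) hold, and each bounded region contains a period annulus.

Let $c$ be the critical value at an extremum $(x_0,y_0)$. The gradient of $\log|c|$ with respect to the coefficients of $\ell_1$ is $(1,x_0,y_0)/\ell_1(x_0,y_0)$. It differs from one extremum to another, so (H2) holds for generic lines. Here
\[
r=d+1,\qquad \dim V=2d(d-1),\qquad \dim E\le d^2+d-2 .
\]
For $d=3$ the bifurcation functions span a space of dimension $12$ and lie in a cone of dimension at most $11$. For $d\ge4$ some equations of $E$ are visible. The $w_{jk}$ are the $2\times2$ minors of the matrix with rows $(\lambda_j\mu_{1j})$ and $(\lambda_j)$, so they satisfy the Pl\"ucker relations.
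\end{example}

\begin{example}
For $d=2$ we recover the three Hamiltonian cases of \cite[Section 4]{FGX}. The table compares them with the first non-linear case.
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$d$ & the curve $H=0$ & $(N_1,N_2,N_3)$ & $E$\\
\hline
2 & irreducible cubic & $(3,0,0)$ & $\PP^2$\\
2 & conic and line & $(2,1,0)$ & $\PP^2$\\
2 & three lines & $(1,1,2)$ & $\PP^3$\\
3 & four lines & $(3,3,6)$ & not linear, spans $\PP^{11}$\\
\hline
\end{tabular}
\end{center}
\end{example}

\subsection{Proof of Corollary \ref{cyc}}

We use the following statement \cite[Theorem 1.1]{DLS}. Let $H$ be real of degree at most $d+1$, and take a real polynomial one-form of degree at most $n$. If its integral over a family of regular ovals is not identically zero, then it has fewer than $13d^{12}+18d^9\max(n-d,0)$ zeros, counted with multiplicity.

Fix a compact segment of the cross-section containing $h_0$. Let $\omega_k\to dH$ be real forms outside the center set. By analytic continuation, $F$ vanishes on $Y$ along the whole segment. So a representation \eqref{division} holds near each of its points. Thus the functions $F(\cdot,\omega_k)/\|v(\omega_k)\|$ are uniformly bounded in a complex neighbourhood of the segment. A subsequence converges, and by \eqref{division} at $h_0$ its limit is a non-zero real $M\in V$. By Hurwitz's theorem it suffices to bound the number of zeros of $M$, counted with multiplicity.

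By Theorem \ref{main}(iii), $M=h^{-1}\oint\beta+\Lambda$. Here $\beta$ is a real polynomial form of degree at most $2d+1$, and $h\Lambda'=\oint\Xi/dH$ with $\deg\Xi\le d-1$. Writing $d\beta+\Xi=f\,dx\wedge dy$, we get
\[
h^2M'=h\oint\frac{f\,dx\wedge dy}{dH}-\oint\beta .
\]
Let $\chi(h)=\prod(h-c)$, the product over the distinct critical values. By Max Noether's theorem, $\chi(H)\,dx\wedge dy=dH\wedge\tau$ for a real polynomial form $\tau$ of degree at most $d^2(d+1)$. Therefore
\[
\chi(h)h^2M'(h)=\oint_{\gamma(h)}\bigl(Hf\tau-\chi(H)\beta\bigr).
\]
By analyticity this holds on the whole annulus. The form on the right has degree $O(d^3)$. So either $M$ is a non-zero constant, or $M'$ has $O(d^{12})$ zeros. Rolle's theorem completes the proof. \qed

\section{Conclusion and perspectives}

1. At the Hamiltonians considered here, three orders of perturbation determine the Bautin ideal, whatever the degree and the number of components of the center set. The ideal depends only on $d$ and on the dual graph of the nodal level.

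2. We have not determined the exact cyclicity, and the exponent $12$ is inherited from the bound for Abelian integrals. For $r\ge4$, Theorem \ref{linear} shows that a general element of $V$ is not a bifurcation function. A sharp count may therefore require the equations of $E$, of which we have given only the Pl\"ucker relations.

3. Our results do not cover all Hamiltonians. Hypothesis (H2) was used for Proposition \ref{orbit} and for the irreducibility of the non-zero levels. The proofs apply whenever (H1), (H3) and these two properties hold. The next cases are Hamiltonians with several reducible levels, and those with a symmetry, where reversible centers enter the center set.

\begin{thebibliography}{99}
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.
\bibitem{BNY} G. Binyamini, D. Novikov and S. Yakovenko, On the number of zeros of Abelian integrals, \emph{Invent. Math.} 181 (2010).
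\bibitem{DLS} G. Dong, C. Liu and Y. Sun, A polynomial bound for the zeros of Abelian integrals, arXiv:2612.22725.
\bibitem{F} J.-P. Fran\c coise, Successive derivatives of a first return map, application to the study of quadratic vector fields, \emph{Ergodic Theory Dynam. Systems} 16 (1996).
\bibitem{FG} J.-P. Fran\c coise and L. Gavrilov, Perturbation theory of the quadratic Lotka--Volterra double center, \emph{Commun. Contemp. Math.} 24 (2022).
\bibitem{FGX} J.-P. Fran\c coise, L. Gavrilov and D. Xiao, Hilbert's 16th problem on a period annulus and Nash space of arcs, arXiv:1610.07582.
\bibitem{G1} L. Gavrilov, Petrov modules and zeros of Abelian integrals, \emph{Bull. Sci. Math.} 122 (1998).
\bibitem{G2} L. Gavrilov, Cyclicity of period annuli and principalization of Bautin ideals, \emph{Ergodic Theory Dynam. Systems} 28 (2008).
\bibitem{GM} L. Gavrilov and H. Movasati, Smooth points of the space of plane foliations with a center, arXiv:2203.04019.
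\bibitem{GN} L. Gavrilov and D. Novikov, On the finite cyclicity of open period annuli, \emph{Duke Math. J.} 152 (2010).
\bibitem{I1} I. D. Iliev, The cyclicity of the period annulus of the quadratic Hamiltonian triangle, \emph{J. Differential Equations} 128 (1996).
\bibitem{I2} I. D. Iliev, Perturbations of quadratic centers, \emph{Bull. Sci. Math.} 122 (1998).
\bibitem{Ily} Yu. S. Ilyashenko, The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial, \emph{Mat. Sb.} 78 (1969).
\bibitem{M} H. Movasati, Center conditions: rigidity of logarithmic differential equations, \emph{J. Differential Equations} 197 (2004).
\bibitem{O} OpenAI, Uniform bounds for planar polynomial limit cycles, preprint, September 2026.
\bibitem{U} M. Uribe, Principal Poincar\'e--Pontryagin function associated to polynomial perturbations of a product of $(d+1)$ straight lines, \emph{J. Differential Equations} 246 (2009).
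\bibitem{Z} H. \.Zo\l\k adek, Quadratic systems with center and their perturbations, \emph{J. Differential Equations} 109 (1994).
\end{thebibliography}

\end{document}
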